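\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\fz{\mathfrak z}
\def\fS{\mathfrak S}
\def\Och{\Omega^{ch}}
\def\HH{\mathit{HH}}
\def\CC{\mathit{CC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
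\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sch}{sch}

\begin{document}
\pagestyle{plain}

\title{The chiral de Rham cohomology of manifolds of $K3^{[n]}$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology of the chiral de Rham complex is calculated on every hyperk\"ahler manifold of $K3^{[n]}$ type, in all cohomological degrees and all conformal weights $h\le (n+1)/4$. It is spanned by normally ordered products of superconformal descendants of the Hodge cohomology, and its character is that of supergravity on $AdS_3\times S^3\times K3$ with de Boer's exclusion principle. This agreement was known for the Euler characteristic. The bound on $h$ arises from Brill--Noether theory and is optimal for every even $n$.
\end{abstract}

\maketitle

\section{Introduction}

On a compact Ricci-flat K\"ahler manifold $X$, the Bochner method reduces the global sections of the chiral de Rham complex $\Och_X$ \cite{MSV} to invariant theory. Song \cite{S} calculated them in this way for K3 surfaces, and the general case was completed in \cite{S3,LS}. However, it is the whole of $H^*(X,\Och_X)$ that describes the half-twisted sigma model at large volume \cite{Kap}, and the Bochner method does not reach the higher groups. On a K3 surface they follow from duality and the elliptic genus \cite{S2}. In higher dimensions the elliptic genus gives only their alternating sum. In this paper we calculate all of these groups, in the weights $h\le(n+1)/4$, when $X$ is of $K3^{[n]}$ type with $n\ge2$. This means that $X$ is a K\"ahler deformation of the Hilbert scheme of $n$ points on a K3 surface.

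We grade $\Och_X$ by the Neveu--Schwarz weight $h$ and the fermion number $J$. The local generators $\partial\gamma,\beta$ have $(h,J)=(1,0)$, and $c,b$ have $(h,J)=(\frac12,1),(\frac12,-1)$. The summand with $2h=J=a$ is $\Omega^a_X$, so the Hodge cohomology is part of $H^*(X,\Och_X)$. In Darboux coordinates for the holomorphic symplectic form $\omega$, the expressions
\begin{equation}\label{eq:fields}
Q=\beta_ic^i,\qquad G=b_i\partial\gamma^i,\qquad D=\omega^{ij}b_ib_j,\qquad E=\omega_{ij}c^ic^j
\end{equation}
define global sections, which generate the $\mathcal N=4$ superconformal algebra. A \emph{descendant} of a class is obtained by applying a polynomial in the derivations $\partial,Q_{(0)},G_{(0)},D_{(0)},E_{(0)}$.

\begin{thm}\label{thm:gen}
If $X$ is of $K3^{[n]}$ type and $h\le(n+1)/4$, then $H^*(X,\Och_X)_h$ is spanned by normally ordered products of descendants of classes in $\bigoplus_{a,q}H^q(X,\Omega_X^a)$.
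\end{thm}

For a space $V$ graded by $h$, $J$ and a cohomological degree $q$, put
$$\sch V=\sum(-1)^{J+q}\dim V^q_{h,J}\;x^{2h}y^Js^q .$$
This series determines every graded dimension. Let $[m]=(y^m-y^{-m})/(y-y^{-1})$, and let
\begin{equation}\label{eq:short}
\chi_\ell=\frac{x^\ell[\ell+1]-2x^{\ell+1}[\ell]+x^{\ell+2}[\ell-1]}{1-x^2},\qquad \ell\ge0,
\end{equation}
be the characters of the short multiplets of $\mathfrak{su}(1,1|2)$. Note that $\chi_0=1$. For a sum over monomials $\mu$, write $\Exp(\sum a_\mu\mu)=\prod(1-\mu)^{-a_\mu}$.

\begin{thm}\label{thm:char}
If $X$ is of $K3^{[n]}$ type, then in the weights $h\le(n+1)/4$ the series $\sch H^*(X,\Och_X)$ equals the coefficient of $p^n$ in
\begin{equation}\label{eq:sugra}
\Exp\Big(\sum_{w\ge1}p^ws^{w-1}\big((1+s^2)(\chi_{w-1}+\chi_{w+1})+20\,s\,\chi_w\big)\Big).
\end{equation}
\end{thm}

Manifolds of $K3^{[n]}$ type are the target spaces of the D1--D5 system, for which the AdS/CFT correspondence predicts the states of low weight. The series \eqref{eq:sugra} counts the multi-graviton BPS states of supergravity on $AdS_3\times S^3\times K3$, subject to the exclusion principle of de Boer \cite[(2.8), (2.9)]{dB}. De Boer showed that its value at $s=1$ agrees with the elliptic genus \cite{DMVV,BL} for $h\le(n+1)/4$, which is where black holes begin to form. An index cannot exclude further states that cancel in pairs, and at the symmetric orbifold point there are many of them \cite{Be}. Which states survive away from that point has been studied by conformal perturbation theory in low weights, for example in \cite{CLZ,GIR}. Theorems \ref{thm:gen} and \ref{thm:char} answer this question for the chiral de Rham complex, for every $n$ and every complex structure: up to de Boer's bound, the cohomology consists exactly of the supergravity states.

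The proof also gives the cohomology of every Schur functor of the tangent bundle $T$ of degree at most $(n+1)/2$. Let $\HH$ be the Hochschild cohomology of a K3 surface, which has dimensions $1,22,1$ in degrees $0,2,4$. Let $\nu(\sigma)$ be the number of cycles of a permutation $\sigma$.

\begin{thm}\label{thm:tensor}
If $X$ is of $K3^{[n]}$ type and $2k\le n+1$, there is an isomorphism of graded $\fS_k$-modules
$$H^*\big(X,(\cO\oplus T[-1]\oplus\cO[-2])^{\otimes k}\big)\cong\bigoplus_{\sigma\in\fS_k}\HH^{\otimes\nu(\sigma)}[2\nu(\sigma)-2k]\otimes\C[t]/(t^{n-k+1}).$$
Here $\deg t=2$, there is one factor $\HH$ for each cycle, and $\fS_k$ acts on the right side by conjugation.
\end{thm}

The idea is to work on a moduli space of sheaves supported on curves of genus $n$ in a K3 surface. There the tangent bundle is essentially the endomorphism algebra of the universal sheaf, so one can form traces of products, as in a matrix model. These traces give all the cohomology of the $k$th tensor power as long as the curves carry no pencil of degree $k$. This is the condition $2k\le n+1$, and a state of weight $h$ has at most $2h$ tensor factors. The geometric argument extends that of Addington, Donovan and Meachan \cite{ADM}, which is the case $k=1$, and it rests on the work of Arinkin \cite{Ar}. Tensor powers of a universal bundle are used in a similar way for curves in \cite{TT}. The passage from traces to cyclic cohomology is that of Loday, Quillen and Tsygan \cite{Lo}, which has been used to describe gravitons in \cite{CY,CP}.

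In section 2, we reduce the problem to a differential built from the Atiyah class. In section 3, we calculate the endomorphisms of the tensor powers of the universal sheaf, and in section 4 we express them as traces. In section 5, we calculate the cohomology of the differential. The three theorems are proved in section 6.

\section{The chiral de Rham complex and the Atiyah class}

In this section $X$ is an irreducible holomorphic symplectic manifold of dimension $2n$. We write $H^*(X,\cO)=\C[t]/(t^{n+1})$ with $\deg t=2$. All tensor formulas follow the Koszul sign rule.

\subsection{A filtration}
On a coordinate chart $U$, the complex $\Och_X$ has fields
$$\gamma^i=\sum\gamma^i_mz^{-m},\quad c^i=\sum c^i_mz^{-m},\quad \beta_i=\sum\beta_{i,m}z^{-m-1},\quad b_i=\sum b_{i,m}z^{-m-1},$$
with $\beta_i(z)\gamma^j(w)\sim b_i(z)c^j(w)\sim\delta_i^j/(z-w)$. A section is a polynomial in the creation operators $\gamma_{<0},\beta_{<0},c_{\le0},b_{<0}$ applied to functions $\varphi(\gamma_0)\in\cO(U)$. The operator $\beta_0$ differentiates these functions. For a coordinate change $\tilde\gamma=f(\gamma)$ with inverse Jacobian matrix $g$, we have \cite{MSV}
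\begin{equation}\label{eq:coord}
\tilde c^i=\partial_jf^i(\gamma)c^j,\qquad \tilde b_i=g_i^j(\gamma)b_j,\qquad \tilde\beta_i=\beta_jg^j_i(\gamma)+\partial_lg^j_i(\gamma)c^lb_j,
\end{equation}
where the products are normally ordered.

Let $\gamma',\beta'$ be the fields $\gamma,\beta$ with their zero modes omitted. We give \emph{Euler degree} $1$ to the modes of $\gamma'$ and $c$, degree $-1$ to the modes of $\beta'$ and $b$, and degree $0$ to functions of $\gamma_0$ and to $\beta_0$. Let $F^e$ be the span of the terms of Euler degree at least $e$. This filtration is finite in each weight. For a vector field $v$ with homogeneous quadratic coefficients, put
$$\rho(v)=\operatorname{Res}_z:\!v^i(\gamma')\beta'_i+\partial_jv^i(\gamma')c^jb_i\!:.$$

\begin{lemma}\label{lem:filt}
The subsheaves $F^e$ do not depend on the coordinates, and $F^e{}_{(m)}F^{e'}\subset F^{e+e'}$. The sheaf $\gr\Och_X$ is the bundle of free field vertex algebras generated by $\partial\gamma,c\in T^\vee$ and $\beta,b\in T$. In the spectral sequence
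\begin{equation}\label{eq:ss}
E_1=H^*(X,\gr\Och_X)\Longrightarrow H^*(X,\Och_X),
\end{equation}
the differential $d_1$ is, up to sign, the product with the Atiyah class $\At\in H^1(X,S^2T^\vee\otimes T)$ followed by $\rho$.
\end{lemma}

\begin{proof}
Expand $\varphi(\gamma(z))=\varphi(\gamma_0)+\partial_i\varphi(\gamma_0)\gamma'^i(z)+\cdots$. The term of order $r$ has Euler degree $r$. Also, $\beta_0$ has higher degree than the other modes of $\beta$. This gives the multiplicativity and the description of $\gr\Och_X$ in a chart.

Now insert the expansion in $\tilde\gamma=f(\gamma)$ and in \eqref{eq:coord}. To leading order, the modes of $\gamma',\beta',b,c$ transform as tensors, so the filtration is well defined. To find the next order, remove the linear part of $f$ at $\gamma_0$ and let $v$ be its quadratic Taylor term. Then each such mode $\phi$ becomes $\phi+[\rho(v),\phi]$. The remaining terms contain $\beta_0$, contain a higher derivative of $f$, or come from normal ordering, and they exceed the leading Euler degree by at least two. Since $\rho(v)$ annihilates functions, the transition maps of $F^e/F^{e+2}$ are the tensorial ones composed with $1+\rho(v)$. The quadratic terms $v$ form a \v Cech cocycle representing $\At$.
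\end{proof}

\subsection{Superfields}
Let $R=\C[z,\theta_1,\theta_2]$, with $z$ even of weight $1$ and $\theta_1,\theta_2$ odd of weight $\frac12$. Let $\fm$ be its augmentation ideal, and let $W$ be the graded dual of $\fm\cong R/\C$. On $R[z^{-1}]$, let $\res$ be the coefficient of $z^{-1}\theta_1\theta_2$. The automorphism
$$\iota(z)=z^{-1},\qquad\iota(\theta_a)=z^{-1}\theta_a$$
preserves $\res$, and $R[z^{-1}]=\fm\oplus\iota\fm\oplus\C\oplus\C z^{-1}\theta_1\theta_2$. The form $\res(r\cdot\iota r')$ on $\fm$ is supersymmetric and perfect in each weight. We give $W$ the dual form.

Use Darboux coordinates, and raise the indices of $b$ and $\beta$ by $\pm\omega^{-1}$. The four fields combine into
$$\Gamma=\gamma'+\theta_1c+\theta_2b+\theta_1\theta_2\beta'.$$
The coefficients of $\Gamma$ along $\fm$ are the creation operators, and those along $\iota\fm$ are the annihilation operators. With the appropriate choice of the two signs, their commutators are given by $\omega$ and the residue pairing. Taylor expansion in $\theta_1,\theta_2$ shows that $\rho(v)=\pm\res f(\Gamma)$ if $v$ has the cubic Hamiltonian $f$. Thus $\gr\Och_X=\Sym(T^\vee\otimes W)$, and $d_1$ is a nonzero multiple of $\res\At(\Gamma,\Gamma,\Gamma)$, where now $\At\in H^1(X,S^3T^\vee)$.

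By Kapranov \cite{Ka}, $\At$ makes $T[-1]$ a Lie algebra in the derived category, and $\omega$ is an invariant pairing on it. The formulas above use nothing else. So let $\fa$ be any Lie algebra in the category of perfect complexes on $X$, with a perfect invariant symmetric pairing $\fa\otimes\fa\to\cO[-2]$. The same formulas define a vertex algebra and an operator on it,
$$V(\fa)=H^*\big(X,\Sym(\fa^\vee[-1]\otimes W)\big),\qquad \delta=\tfrac16\res([\Gamma,\Gamma],\Gamma).$$
Up to a scalar in the differential, $(V(T[-1]),\delta)=(E_1,d_1)$. Besides the vertex algebra products, $V(\fa)$ has the commutative product of the symmetric algebra.

We call the elements of $W$ \emph{letters}, and the degree in the symmetric algebra the \emph{length}. An element of weight $h$ has length at most $2h$. In each weight and length, $V(\fa)$ has a perfect pairing $\langle\ ,\ \rangle$, given by the forms on $\fa$ and $W$ and by Serre duality on $X$.

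\begin{lemma}\label{lem:AA}
We have $\delta=A+A'$, where $A$ raises and $A'$ lowers the length by one. Both commute with $t$. Up to sign, $A$ is the Chevalley--Eilenberg differential of $\fa\otimes\fm$. On each homogeneous component, $A'$ is a nonzero multiple of the adjoint of $A$.
\end{lemma}

\begin{proof}
Since $\fm$ and $\iota\fm$ are subalgebras on which $\res$ vanishes, every term of $\delta$ contains both creation and annihilation operators. Let $A$ consist of the terms with two creation operators. It is a derivation of the symmetric algebra, and it sends the creation part $\Gamma_+$ of $\Gamma$ to $\pm\frac12[\Gamma_+,\Gamma_+]$.

Replace each mode by $\sqrt{-1}$ times its image under $\iota$. This is an anti-automorphism of the algebra of modes, and up to scalars it takes each mode to its adjoint. As $\iota$ preserves products and residues, the anti-automorphism multiplies $\delta$ by a scalar. It exchanges creation and annihilation operators, so it exchanges $A$ and $A'$.
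\end{proof}

\subsection{Graviton states}
The sections \eqref{eq:fields} lie in $F^0,F^0,F^{-2},F^2$. Hence $\partial,Q_{(0)},G_{(0)},D_{(0)},E_{(0)}$ induce derivations of $E_1$, which commute with $d_1$ in the graded sense. The operator product expansions show that they act only on the letters. Up to scalars, they act on $W=(R/\C)^\vee$ by the transposes of the vector fields
\begin{equation}\label{eq:vf}
\partial_z,\quad\partial_{\theta_1},\quad\theta_1\partial_z,\quad\theta_1\partial_{\theta_2},\quad\theta_2\partial_{\theta_1}.
\end{equation}
In this form they act on every $V(\fa)$.

An element of $V(\fa)$ is \emph{primary} if it involves only the letter $c$, that is, if $J=2h$. Its length is then $2h$, so it is annihilated by $\delta$. A \emph{graviton state} is a linear combination of normally ordered products of descendants of primary elements.

\begin{lemma}\label{lem:deg}
Suppose that the cohomology of $(V(T[-1]),\delta)$ in weight $h$ is spanned by graviton states. Then \eqref{eq:ss} degenerates at $E_2$ in this weight, and $H^*(X,\Och_X)_h$ is spanned by normally ordered products of descendants of the Hodge cohomology.
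\end{lemma}

\begin{proof}
The primary elements of $V(T[-1])$ are the classes in $H^*(X,\Omega^a_X)$, and these are classes of $H^*(X,\Och_X)$. By Lemma \ref{lem:filt}, a product of descendants formed in $H^*(X,\Och_X)$ lifts the same product formed in $E_1$. So $E_2$ is spanned by permanent cycles, and their lifts span the abutment.
\end{proof}

\subsection{Twistor lines}
The next lemma is a form of Verbitsky's theorem on the cohomology of hyperholomorphic bundles \cite{V1}.

\begin{lemma}\label{lem:tw}
If $X$ and $X'$ are deformation equivalent, there are isomorphisms $H^*(X,T^{\otimes k})\cong H^*(X',T^{\otimes k})$ for all $k$ with the following properties. They respect permutations, products and contractions with suitably normalized symplectic forms, and they match the Atiyah classes up to a nonzero scalar. In particular, the complexes $V(T[-1])$ of $X$ and $X'$ are isomorphic, with the same graviton states.
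\end{lemma}

\begin{proof}
The two manifolds are joined by a chain of twistor lines \cite[\S3]{V2}. So we may assume that both complex structures are induced by one hyperk\"ahler metric. The complexified real tangent bundle is $\mathbb E\otimes\C^2$, where $\mathbb E$ has an $Sp(n)$-connection. The curvature is the product of the determinant on $\C^2$ and a section $\Theta$ of $S^4\mathbb E^\vee$. An induced complex structure is given by a special unitary basis of $\C^2$, which identifies both $T$ and $\overline T$ with $\mathbb E$. The $(0,q)$-forms with values in $T^{\otimes k}$ become sections of $\wedge^q\mathbb E^\vee\otimes\mathbb E^{\otimes k}$.

Since the metric is Ricci-flat, the Weitzenb\"ock formula expresses $2\Delta_{\bar\partial}$ as $\nabla^*\nabla$ plus a contraction with $\Theta$. Neither term depends on the basis. So the harmonic forms and the harmonic projection are the same for all induced complex structures, and therefore so are the products and contractions. The Atiyah class is always represented by $\Theta$.
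\end{proof}

\section{Tensor powers of a universal sheaf}

Let $S$ be a projective K3 surface with Picard group $\mathbb ZH$ and $H^2=2n-2$. Every curve $C$ in $B=|H|\cong\mathbb P^n$ is integral of arithmetic genus $n$. The relative compactified Jacobian $M^d\to B$ of degree $d$ is the moduli space of stable sheaves on $S$ with Mukai vector $(0,H,d+1-n)$. It is a projective manifold of $K3^{[n]}$ type \cite{Mu,Y}. The space $M=M^n$ has a universal sheaf $\cE$ on $M\times S$. Throughout this section, $1\le k\le(n+1)/2$.

\subsection{The Abel map}
Let $Z\subset B\times S^{[k]}$ be the scheme of pairs $(C,\xi)$ with $\xi\subset C$. Let $\varpi:Z\to S^{[k]}$ be the projection, and let $u:Z\to M^{-k}$ send $(C,\xi)$ to the ideal sheaf $I_{\xi/C}$.

\begin{lemma}\label{lem:abel}
The map $\varpi$ is a $\mathbb P^{n-k}$-bundle, and $u$ is a closed embedding with normal bundle $\Omega_\varpi$.
\end{lemma}

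\begin{proof}
We first show that $H^1(S,I_\xi(H))=0$, following Lazarsfeld \cite{La}. Otherwise Serre duality gives a nonsplit extension
$$0\to\cO_S\to\mathcal F\to I_\xi(H)\to0.$$
A destabilizing subsheaf of $\mathcal F$ would map isomorphically onto a subsheaf of finite colength in $I_\xi(H)$. It would then split the extension, because $\Ext^1(-,\cO_S)$ vanishes on sheaves of finite length. So $\mathcal F$ is stable, and its Mukai vector $(2,H,n-k+1)$ has square at least $-2$. But this square is $4k-2n-6\le-4$.

It follows that $\varpi$ is a $\mathbb P^{n-k}$-bundle. The sequence $0\to\cO_S\to I_\xi(H)\to I_{\xi/C}\otimes\omega_C\to0$ and Serre duality on $C$ give $\Hom(I_{\xi/C},\cO_C)=\C$. The scheme-theoretic fibres of $u$ are the projective spaces of these $\Hom$ groups \cite{AK}, so $u$ is a closed embedding. Its codimension is $n-k$. A $\mathbb P^{r}$-bundle of codimension $r$ in a symplectic manifold has the relative cotangent bundle as its normal bundle \cite[Proposition 3.1]{Mu}.
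\end{proof}

\subsection{The Poincar\'e sheaf}
We use two known equivalences of derived categories.

The first is due to Arinkin \cite[Theorems A and C]{Ar}, in the form given in \cite[Proposition 2.1]{ADM}. There is a sheaf $\bar P$ on $M\times_BM^{-k}$, twisted by a Brauer class of $M^{-k}$, which defines an equivalence from the twisted derived category of $M^{-k}$ to $D^b(M)$. It is flat over $M^{-k}$, with maximal Cohen--Macaulay fibres. At pairs $(F,F')$ with $F$ invertible on its supporting curve $C$, it is the line bundle
\begin{equation}\label{eq:poincare}
\det R\Gamma(F\otimes F')^{-1}\otimes\det R\Gamma(F)\otimes\det R\Gamma(F')\otimes\det R\Gamma(\cO_C)^{-1}.
\end{equation}

The second is the derived McKay correspondence \cite{BKR,Ha}. Let $I$ be the reduced fibre product of $S^{[k]}$ and $S^k$ over the symmetric product, with projections $\psi:I\to S^{[k]}$ and $\phi:I\to S^k$. Then $\psi$ is finite and flat, so $I$ is Cohen--Macaulay. The sheaf $\cO_I$ is the kernel of an equivalence $D^b_{\fS_k}(S^k)\cong D^b(S^{[k]})$.

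Let $\cG$ be the tensor product of the $k$ pullbacks of $\cE$ to $M\times S^k$. Its image under the second equivalence, after a twist by the sign character, is
$$\cQ=(\psi_*L\phi^*\cG)^{\mathrm{sgn}}\in D^b(M\times S^{[k]}).$$
Let $Y=M\times_BZ$, which is a closed subscheme of $M\times S^{[k]}$. The following lemma is the version for families of Arinkin's construction \cite[\S4]{Ar}.

\begin{lemma}\label{lem:Q}
There is a twisted line bundle $L$ on $Z$ such that $\cQ$ is the direct image of the sheaf $(1\times u)^*\bar P\otimes L$ on $Y$.
\end{lemma}

\begin{proof}
The sheaf $\cE$ has a locally free resolution of length one. So $L\phi^*\cG$ is a complex of vector bundles of length $k$. It is exact except where all $k$ points lie on the supporting curve. The fibres of this locus over $M$ have dimension at most $k$, since the subschemes of length $m$ supported at a given point of $S$ form a family of dimension $m-1$. By the acyclicity lemma, $L\phi^*\cG$ is a Cohen--Macaulay sheaf of codimension $k$, and each of its associated points dominates $M$. The same is then true of $\cQ$.

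Let $M^\circ\subset M$ be the locus of sheaves that are invertible on their curves, and let $Y^\circ$ be its preimage in $Y$. Then $Y^\circ$ is smooth and connected, and its complement has codimension at least two. On $M^\circ\times S^{[k]}$, let $\mathcal N$ be the sheaf with fibres $H^0(F\otimes\cO_\xi)$. Since $I$ is a closed subscheme of the $k$th fibre power of the universal subscheme over $S^{[k]}$, there is a surjection $\wedge^k\mathcal N\to\cQ$ over $M^\circ$.

Locally, $\mathcal N$ is the cokernel of multiplication by the equation of $C$ on the rank $k$ bundle with fibres $H^0(\cO_\xi)$. So $\wedge^k\mathcal N$ is a line bundle on the zero scheme of this endomorphism, which is $Y^\circ$. The surjection is an isomorphism where $\xi$ is reduced, and hence on all of $Y^\circ$.

Thus the ideal of $Y$ annihilates $\cQ$ at all associated points, and so everywhere. Therefore $\cQ$ is a maximal Cohen--Macaulay sheaf on $Y$, equal to $\det H^0(F|_\xi)$ on $Y^\circ$. The sheaf $(1\times u)^*\bar P$ is also maximal Cohen--Macaulay. By \eqref{eq:poincare}, it equals $\det H^0(F|_\xi)$ on $Y^\circ$ up to a twisted line bundle from $Z$. Maximal Cohen--Macaulay sheaves that agree outside codimension two are isomorphic.
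\end{proof}

\subsection{The endomorphism algebra}
Let $\cA=R\,\mathrm{pr}_{M*}R\mathcal Hom(\cE,\cE)$, which is an algebra in $D^b(M)$. The trace of endomorphisms, followed by integration over $S$, gives $\tr:\cA\to\cO[-2]$. The pairing $\tr(aa')$ is symmetric and perfect. By the K\"unneth formula,
$$\cB_k:=H^*(M,\cA^{\otimes k})=\Ext^*_{M\times S^k}(\cG,\cG).$$

Let $\Delta_\sigma\subset S^k\times S^k$ be the graph of $\sigma\in\fS_k$, and put
$$\cH_k=\bigoplus_{\sigma\in\fS_k}\Ext^*_{S^k\times S^k}(\cO_\Delta,\cO_{\Delta_\sigma}).$$
This is the algebra of equivariant endomorphisms of the kernel $\bigoplus_\sigma\cO_{\Delta_\sigma}$. It is graded by the group $\fS_k$, like the algebra of Lehn and Sorger \cite{LeS}. Since $\cG$ is equivariant, there is a homomorphism $\cH_k\to\cB_k$. In particular, $\cH_1=\HH$ maps to $H^*(M,\cA)$. Its image is central in $\cA$, because a morphism of kernels commutes with all morphisms in $D^b(M\times S)$.

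Let $\omega_S$ be the symplectic form of $S$. Let $\eta\in\HH^4$ be the class that acts by $\bar\omega_S$ times the contraction of $\omega_S^{-1}$ with the square of the Atiyah class along $S$. Then $\tr(\eta)$ is a nonzero multiple of $\mathrm{pr}_{M*}(\mathrm{ch}_2(\cE)\,\bar\omega_S)$. This is, up to a nonzero scalar, the conjugate of Mukai's symplectic form on $M$ \cite[\S\S10.3--10.4]{HL}. So we may normalize $\eta$ by
\begin{equation}\label{eq:eta}
\tr(\eta)=t.
\end{equation}

\begin{prop}\label{prop:wick}
If $2k\le n+1$, then $\cH_k\to\cB_k$ is injective and $\cB_k=\bigoplus_{j=0}^{n-k}t^j\cH_k$, each summand being isomorphic to $\cH_k$.
\end{prop}

\begin{proof}
Let $\Psi:D^b(S^{[k]})\to D^b(M)$ be the functor with kernel $\cQ$, and let $\Psi^R$ be its right adjoint. By Lemma \ref{lem:Q}, $\Psi$ is $u_*(L\otimes\varpi^*-)$ followed by an equivalence. We calculate the kernel $\cK$ of $\Psi^R\Psi$ as in \cite{Ad}.

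By Lemma \ref{lem:abel}, the kernel of $u^!u_*$ has the cohomology sheaf $\Omega^i_\varpi$, placed on the diagonal of $Z$, in degree $i$. The twist by $L$ cancels on the diagonal, and $R\varpi_*\Omega^i_\varpi=\cO[-i]$. So the cohomology sheaves of $\cK$ are copies of $\cO_\Delta$, one in each of the degrees $0,2,\dots,2(n-k)$.

We have $\Ext^*(\cO_\Delta,\cK)=\Ext^*(\cQ,\cQ)=\cB_k^{\fS_k}$. So the classes $t^j$ define a morphism
\begin{equation}\label{eq:K}
\bigoplus_{j=0}^{n-k}\cO_\Delta[-2j]\longrightarrow\cK .
\end{equation}
It acts on each cohomology sheaf by a scalar. To see that it is an isomorphism, it is enough to show that the scalar for $j=n-k$ is not zero, since $t^{n-k}=t^{n-k-j}t^j$.

Suppose that this scalar is zero. Then $t^{n-k}$ factors through the truncation $\tau_{<2(n-k)}\cK$. The Hochschild cohomology of $S^{[k]}$ vanishes above degree $4k$, so $t^{n-k}$ is annihilated by every Hochschild class of degree $4k$. Under the McKay correspondence, $\eta^{\otimes k}$ is such a class. But \eqref{eq:eta} gives $\tr^{\otimes k}(t^{n-k}\eta^{\otimes k})=t^n\ne0$, a contradiction.

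Thus \eqref{eq:K} is an isomorphism. For any smooth projective variety $N$ and any $a\in D^b(S^{[k]}\times N)$, it follows that
$$\bigoplus_{j=0}^{n-k}t^j\Ext^*(a,a)\longrightarrow\Ext^*_{M\times N}(\Psi a,\Psi a)$$
is bijective. By the McKay correspondence, the same holds for the functor $D^b_{\fS_k}(S^k)\to D^b(M)$ with kernel $\cG\otimes\mathrm{sgn}$. Take $N=S^k$ and $a=\bigoplus_\sigma\cO_{\Delta_\sigma}$, whose image is $\cG$.
\end{proof}

From now on, we regard $\cH_k$ as a subalgebra of $\cB_k$.

\section{Traces}

\subsection{Products of traces}
By the pairing on $\cA$, the elements of $\cB_k$ are the morphisms from $\cA^{\otimes k}$ to shifts of $\cO$. Given $\sigma\in\fS_k$, choose $\alpha_\lambda\in\HH$ for each of its cycles $\lambda=(i_1\cdots i_\ell)$. We obtain the morphism
\begin{equation}\label{eq:multi}
a_1\otimes\cdots\otimes a_k\longmapsto\prod_\lambda\tr(\alpha_\lambda a_{i_1}\cdots a_{i_\ell}).
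\end{equation}
Its degree in $\cB_k$ is $\sum\deg\alpha_\lambda+2k-2\nu(\sigma)$, which is at most $4k$.

\begin{lemma}\label{lem:traces}
If $2k\le n+1$, then \eqref{eq:multi} is an isomorphism from $\HH^{\otimes\nu(\sigma)}$ onto the summand of $\cH_k$ indexed by $\sigma$, for a suitable convention on the direction of cycles.
\end{lemma}

\begin{proof}
By the K\"unneth formula, we may assume that $\sigma$ is a $k$-cycle. Then $\Delta$ and $\Delta_\sigma$ meet cleanly along the small diagonal $S$, with excess bundle $T_S$. The sheaves $\mathcal Ext^*(\cO_\Delta,\cO_{\Delta_\sigma})$ are the $\wedge^iT_S$. So the summand has dimension at most $\sum h^q(S,\wedge^iT_S)=24$.

Restriction followed by the Gysin map gives an element $\cO_\Delta\to\cO_S\to\cO_{\Delta_\sigma}[2k-2]$ of the summand. Its image in $\cB_k$ is the Gysin image of the cyclic permutation of $\cG|_{M\times S}=\cE^{\otimes k}$. By the projection formula, its pairing with $a_1\otimes\cdots\otimes a_k$ is the trace on $\cE^{\otimes k}$ of this permutation composed with $a_1\otimes\cdots\otimes a_k$. In any symmetric monoidal category, this is the trace of the product of the $a_i$ in cyclic order.

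Multiplication by $\alpha\in\HH$ in the first factor now shows that $\tr(\alpha a_1\cdots a_k)$ lies in the summand. Setting $a_2=\cdots=a_k=1$ recovers the image of $\alpha$ in $\cB_1$, which determines $\alpha$ by Proposition \ref{prop:wick}. So these elements span a space of dimension $24$.
\end{proof}

\subsection{Contractions}
Let $\tau\in H^2(M,\cA\otimes\cA)$ be the Casimir element, that is, the inverse of the pairing. We write it symbolically as $\sum e_i\otimes e^i$. In the next lemma, $a$ and $a'$ stand for possibly empty products of arguments in $\cA$.

\begin{lemma}\label{lem:contr}
We have
$$\sum\tr(\alpha\,a\,e_i)\tr(\alpha'e^i\,a')=\tr(\alpha\alpha'\,aa').$$
If $n\ge3$, there is an element $\sum\alpha_{1}\otimes\alpha_{2}\in\HH\otimes\HH$ such that
$$\sum\tr(\alpha\,a\,e_i\,a'e^i)=\sum\tr(\alpha\alpha_1\,a)\tr(\alpha_2\,a').$$
An empty trace $\tr(\alpha)$ lies in $\C\oplus\C t$.
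\end{lemma}

\begin{proof}
The first formula follows from the definition of $\tau$ and the centrality of $\HH$. The element $\tau$ corresponds to the morphism $\tr(a_1a_2)$. By Lemma \ref{lem:traces}, it lies in the summand of $\cH_2$ indexed by the transposition. Hence $\tau^2=\sum\alpha_1\otimes\alpha_2$ lies in the summand $\HH\otimes\HH$ indexed by the identity. So
$$\sum e_ia'e^i=\sum e_ie_j\tr(e^ie^ja')=\sum\alpha_1\tr(\alpha_2a'),$$
which gives the second formula. Finally, $\tr(\alpha)\in H^{\deg\alpha-2}(M,\cO)$ and $\deg\alpha\le4$.
\end{proof}

\subsection{The tangent bundle}
We regard $\cA$ as a Lie algebra under the commutator. Let
$$V_0=\Sym\big((\C[1]\oplus\C[-1])\otimes W\big)$$
be the free field vertex algebra in which the two summands are isotropic and dual to each other.

\begin{lemma}\label{lem:split}
There is an orthogonal decomposition of Lie algebras $\cA=T[-1]\oplus\fz$, where $\fz\cong\cO\oplus\cO[-2]$ is central. Consequently $V(\cA)=V(T[-1])\otimes V_0$ as vertex algebras, with differential $\delta\otimes1$.
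\end{lemma}

\begin{proof}
The cohomology sheaves of $\cA$ are $\cO,T,\cO$ in degrees $0,1,2$. The Atiyah class of $\cE$ along $M$ is a morphism $T[-1]\to\cA$, which induces the Kodaira--Spencer isomorphism in degree one. It is a homomorphism of Lie algebras, because the Atiyah class makes every object a module over $T[-1]$ \cite{Ka,RW}. The pairing on $\cA$ restricts to Mukai's symplectic form \cite{Mu}. So $T[-1]$ splits off, and its orthogonal complement $\fz$ has the cohomology sheaf $\cO$ in degrees $0$ and $2$.

As $H^3(M,\cO)=0$, the complex $\fz$ is free on $1$ and a class $\zeta\in H^2(M,\cA)$ with $\tr(\zeta)=1$. Both are central, by Proposition \ref{prop:wick} for $k=1$. We have $\tr(1)=0$ for degree reasons. Subtracting a multiple of $t$ from $\zeta$, we also get $\tr(\zeta^2)=0$. The cubic form $\tr([a,a']a'')$ vanishes if any argument is central, so $\delta$ does not involve $\fz$.
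\end{proof}

In particular, $\delta$ is a derivation of the vertex algebra $V(\cA)$ with $\delta^2=0$, and it annihilates all graviton states.

\section{The cohomology of $V(\cA)$}

In this section we work in weights $h\le(n+1)/4$. Every length $k$ that occurs satisfies $2k\le n+1$, and so also $k\le n-1$. We write $V=V(\cA)$.

\subsection{Single traces}
Let $\CC^\ell=(W[-1]^{\otimes\ell})_{\mathbb Z/\ell}$ be the space of cyclic words of length $\ell\ge1$. With the coboundary $d$ dual to the product of $\fm$, the sum $\CC=\bigoplus\CC^\ell$ is the cyclic cochain complex of $\fm$. A cyclic word $w_1\cdots w_\ell$ and a class $\alpha\in\HH$ define a \emph{single trace}
$$\tr(\alpha\,\Gamma_{w_1}\cdots\Gamma_{w_\ell})\in V,$$
where $\Gamma_w$ is the $\cA$-valued creation operator of the letter $w$. Its cohomological degree is $\ell+\deg\alpha-2$.

Put $\cC=\Sym(\CC\otimes\HH)$, and let $\cC^k$ be its part of length $k$. Tensor Proposition \ref{prop:wick} and Lemma \ref{lem:traces} with $W[-1]^{\otimes k}$ and take coinvariants. This gives
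\begin{equation}\label{eq:basis}
V=\bigoplus_k\bigoplus_{j=0}^{n-k}t^j\cC^k .
\end{equation}
We normalize the sign of $\delta$ so that $A\Gamma_+=\Gamma_+^2$. Then $A$ preserves $\cC$, and acts on it as the derivation induced by $d$. We denote this derivation by $d$ as well.

\begin{lemma}\label{lem:cyclic}
The space $H^\ell(\CC,d)$ is spanned by descendants of the word $c^\ell$. Its character, with the signs $(-1)^{J+\ell}$, is $\chi_\ell$.
\end{lemma}

\begin{proof}
The algebra $R$ is free supercommutative. So the map $r_1\otimes\cdots\otimes r_\ell\mapsto dr_1\cdots dr_\ell$ identifies its reduced cyclic homology in length $\ell$ with the space $\Omega^\ell_{cl}$ of closed $\ell$-forms on $\C^{1|2}$ \cite[\S\S3.2, 5.4]{Lo}. This map commutes with the vector fields \eqref{eq:vf}, and $H^\ell(\CC,d)$ is the dual of $\Omega^\ell_{cl}$.

The forms annihilated by all descendants of $c^\ell$ form a module over these vector fields, and hence over $\partial_{\theta_2}$ and $\theta_2\partial_z$ as well. Suppose that this module is nonzero. Its forms of lowest weight are annihilated by $\partial_z,\partial_{\theta_1},\partial_{\theta_2}$, so they have constant coefficients. They are annihilated by $\theta_1\partial_z$, so they do not contain $dz$. The polynomials of degree $\ell$ in $d\theta_1,d\theta_2$ form an irreducible representation of $\mathfrak{sl}_2$. So the module contains $(d\theta_1)^\ell$. But $c^\ell$ does not vanish on this form, a contradiction.

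The character of the space $\Omega^\ell$ of all $\ell$-forms is
$$\frac{(1-xy)(1-xy^{-1})}{1-x^2}\big(x^\ell[\ell+1]-x^{\ell+1}[\ell]\big)=\chi_\ell-\chi_{\ell+1}.$$
The last statement follows by induction from the exact sequences $0\to\Omega^\ell_{cl}\to\Omega^\ell\to\Omega^{\ell+1}_{cl}\to0$.
\end{proof}

Choose a graded space $P\subset\CC$ of descendants of the words $c^\ell$ that maps isomorphically onto $H(\CC,d)$. Put $\cP=\Sym(P\otimes\HH)\subset\cC$. By the K\"unneth formula,
\begin{equation}\label{eq:kerd}
\ker d=\cP\oplus\im d\quad\text{in }\cC .
\end{equation}

\subsection{The operator $A'$}
The operator $A$ alone has too much cohomology, because of the bound $j\le n-k$ in \eqref{eq:basis}. The extra classes will be cancelled by $A'$, whose leading term we find by duality.

\begin{lemma}\label{lem:Aprime}
The pairing $\langle\phi,\phi'\rangle_0=\langle t^{n-k}\phi,\phi'\rangle$ is perfect on $\cC^k$ in each weight. On $\cC$ we have $A'=t\,d'+d''$, where $d',d''$ map $\cC^k$ to $\cC^{k-1}$. On each homogeneous component, $d'$ is a nonzero multiple of the adjoint of $d$ for $\langle\ ,\ \rangle_0$. Moreover, $d'^2=0$ and $dd'+d'd=0$.
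\end{lemma}

\begin{proof}
The pairing on $\cB_k$ is the component of $\tr^{\otimes k}(aa')$ in $H^{2n}(M,\cO)$. It vanishes unless $aa'$ has degree $2n+2k$. Since $\cH_k$ is a subalgebra lying in degrees at most $4k$, we get
\begin{equation}\label{eq:orth}
\langle t^j\cC^k,\cC^k\rangle=0\qquad\text{for }j<n-k .
\end{equation}
An element in the kernel of $\langle\ ,\ \rangle_0$ is therefore orthogonal to every summand of \eqref{eq:basis}, so it is zero.

Let $\phi\in\cC^k$ be homogeneous. Write $A'\phi=\sum_{i\le j}t^i\phi_i$, with $\phi_i\in\cC^{k-1}$ and $j\le n-k+1$. For $\phi'\in\cC^{k-1}$, equation \eqref{eq:orth} and Lemma \ref{lem:AA} give
$$\langle\phi_j,\phi'\rangle_0=\langle A'\phi,\,t^{n-k+1-j}\phi'\rangle=\kappa\,\langle\phi,\,t^{n-k+1-j}d\phi'\rangle$$
with a constant $\kappa\ne0$. If $j\ge2$, the right side vanishes by \eqref{eq:orth}, so $\phi_j=0$. For $j=1$, the equation says that $d'\phi:=\phi_1$ is given by the adjoint of $d$. Hence $d'^2=0$.

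Finally, $\delta^2=0$ implies $AA'+A'A=0$. Since $k\le n-1$, we may take the coefficient of $t$ in \eqref{eq:basis}, which gives $dd'+d'd=0$.
\end{proof}

We say that the summand $t^j\cC^k$ of \eqref{eq:basis} has \emph{level} $k+2j$. If $j>n-k$, then $t^j\cC^k$ lies in levels below $k+2j$. So $\delta$ raises the level by at most one. The part of $\delta$ that raises it by exactly one is
$$\bar\delta=d+t\,d',$$
where $t^j\cC^k$ is now set equal to zero for $j>n-k$.

\subsection{Normally ordered products}

\begin{lemma}\label{lem:nop}
Let $\phi$ be a single trace of length $\ell$, and let $\phi'\in V$ lie in levels at most $m$. Then $\phi_{(-1)}\phi'-\phi\phi'$ lies in levels below $m+\ell$.
\end{lemma}

\begin{proof}
We may assume that $\phi'$ is $t^j$ times a product of single traces of total length $k$, with $k+2j\le m$. By Wick's theorem, $\phi_{(-1)}\phi'-\phi\phi'$ is a sum of terms in which $r\ge1$ letters of $\phi$ are contracted with letters of $\phi'$ by the Casimir element. We have $r<\ell$, because $\phi_{(-1)}$ raises the weight, while a product of annihilation operators lowers it.

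Draw each trace as a vertex with its letters in cyclic order, and each contraction as an edge. This gives a ribbon graph. By Lemma \ref{lem:contr}, the term is a linear combination of products of traces, with one trace for each boundary component. (The second formula of that lemma is needed only if $r\ge2$. Then $\ell\ge3$, so $n\ge5$.)

A trace is empty only if its boundary component meets no uncontracted letter. Such a component passes between two consecutive contracted letters of $\phi$. Since $r<\ell$, there are at most $r-1$ such places. Each empty trace contributes at most one factor $t$. So the term has length $k+\ell-2r$ and level at most
$$(k+\ell-2r)+2(j+r-1)<m+\ell.\qedhere$$
\end{proof}

Fix an ordered homogeneous basis of $P\otimes\HH$. Its elements are descendants of the primary elements $\tr(\alpha\,\Gamma_c^\ell)$. For a monomial $\pi\in\cP^k$ in this basis, let $\hat\pi$ be the normally ordered product of its factors. Then $\hat\pi$ is a graviton state, so $\delta\hat\pi=0$. By Lemma \ref{lem:nop}, $\hat\pi-\pi$ lies in levels below $k$. Hence $\bar\delta\pi=0$, and so
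\begin{equation}\label{eq:dP}
d'\cP=0 .
\end{equation}

\subsection{The cohomology}

\begin{lemma}\label{lem:ddbar}
If $\phi\in\cC$ and $dd'\phi=0$, then $\phi\in\ker d+\im d'$.
\end{lemma}

\begin{proof}
By \eqref{eq:kerd} and \eqref{eq:dP}, $\ker d=(\ker d\cap\ker d')+\im d$. Taking orthogonal complements for $\langle\ ,\ \rangle_0$ gives $\im d'=(\im d'+\im d)\cap\ker d'$. In particular,
$$\im d\cap\ker d'\subset\im d'.$$

Fix the weight, and use descending induction on the length of $\phi$. As $d'd\phi=0$, we have $d\phi=d'\phi_1$, where $\phi_1$ is longer than $\phi$ by two. Then $dd'\phi_1=0$. By induction,
$$\phi_1\in\ker d+\im d'=\cP+\im d+\im d'.$$
So $d\phi=d'd\phi_2=-dd'\phi_2$ for some $\phi_2$, and $\phi+d'\phi_2\in\ker d$.
\end{proof}

\begin{thm}\label{thm:basis}
In the weights $h\le(n+1)/4$, the cohomology of $(V(\cA),\delta)$ has a basis consisting of the graviton states $t^j\hat\pi$, where $\pi$ runs over the monomials of $\cP^k$ and $0\le j\le n-k$.
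\end{thm}

\begin{proof}
Filter $V$ by the level minus the cohomological degree. The associated graded complex is $(V,\bar\delta)$, and the cycle $t^j\hat\pi$ has the leading term $t^j\pi$. So it suffices to show that the $t^j\pi$ form a basis of the cohomology of $\bar\delta$.

Consider the subcomplex
$$V'=\bigoplus_k\Big(\bigoplus_{j<n-k}t^j\cC^k\ \oplus\ t^{n-k}(\cC^k\cap\ker d)\Big).$$
The quotient $V/V'$ is isomorphic to $\cC/\ker d$ with the differential $d'$. It is acyclic by Lemma \ref{lem:ddbar}.

Now filter $V'$ by the exponent of $t$. The piece of exponent $j$ is the complex
$$\cC^0\xrightarrow{d}\cC^1\xrightarrow{d}\cdots\xrightarrow{d}\cC^{n-j-1}\xrightarrow{d}\cC^{n-j}\cap\ker d .$$
By \eqref{eq:kerd}, its cohomology is $\bigoplus_{k\le n-j}\cP^k$. The span of the $t^j\pi$ is a subcomplex of $V'$ with zero differential. Its inclusion is a quasi-isomorphism on each piece, and hence a quasi-isomorphism.
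\end{proof}

\section{The chiral de Rham cohomology of manifolds of $K3^{[n]}$ type}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
For $X=M$, combine Proposition \ref{prop:wick} with Lemmas \ref{lem:traces} and \ref{lem:split}. The general case follows from Lemma \ref{lem:tw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By Lemmas \ref{lem:deg} and \ref{lem:tw}, it suffices to show that, on $M$, the cohomology of $V(T[-1])$ in weight $h\le(n+1)/4$ is spanned by graviton states. We use induction on $h$. In weight zero, every element is primary.

By Lemma \ref{lem:split}, projection onto the weight zero part $\C$ of $V_0$ gives a map $V(\cA)\to V(T[-1])$ that is surjective on cohomology. By Theorem \ref{thm:basis}, the cohomology of $V(\cA)$ in weight $h>0$ is spanned by elements $\phi_{(-1)}\phi'$, where $\phi$ is a descendant of a primary element and $\phi'$ is a cycle of smaller weight.

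Write $\phi=\sum a\otimes v$ and $\phi'=\sum a'\otimes v'$, with $v,v'$ running over a homogeneous basis of $V_0$. Each $a$ is a sum of descendants of primary elements, and each $a'$ is a cycle of weight less than $h$. We have
$$\phi_{(-1)}\phi'=\sum\ \sum_{i+i'=-2}\pm\,a_{(i)}a'\otimes v_{(i')}v'.$$
The factor $v_{(i')}v'$ can have weight zero only if $i'\ge-1$, that is, $i\le-1$. Then $a_{(i)}a'$ is a normally ordered product of a derivative of $a$ with $a'$. By induction, $a'$ is cohomologous to a graviton state, and hence so is $a_{(i)}a'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
All equations below hold in the weights $h\le(n+1)/4$. We have just seen that \eqref{eq:ss} degenerates at $E_2$. By Lemma \ref{lem:tw}, we may calculate $E_2$ on $M$.

Let the variable $\lambda$ record the length. By Lemma \ref{lem:cyclic},
$$\sum_k\lambda^k\sch\cP^k=\Exp\Big(\sum_{\ell\ge1}\lambda^\ell s^\ell(s^{-2}+22+s^2)\chi_\ell\Big).$$
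Let $\Pi(s)$ be the value of this series at $\lambda=1$. Its value at $\lambda=s^{-2}$ is $\Pi(s^{-1})$. So by Theorem \ref{thm:basis}, the cohomology of $V(\cA)$ has the character
$$\sum_k\sch\cP^k\;\frac{1-s^{2(n-k+1)}}{1-s^2}=\frac{\Pi(s)-s^{2n+2}\Pi(s^{-1})}{1-s^2}.$$
The character $\sch V_0=\Exp((s+s^{-1})\chi_1)$ is invariant under $s\mapsto s^{-1}$. Put $\Pi_0=\Pi/\sch V_0$. By Lemma \ref{lem:split},
\begin{equation}\label{eq:weyl}
\sch H^*(X,\Och_X)=\frac{\Pi_0(s)-s^{2n+2}\Pi_0(s^{-1})}{1-s^2}.
\end{equation}

On the other hand, the series \eqref{eq:sugra} equals $N(p)/((1-p)(1-ps^2))$, where
$$N(p)=\Exp\Big(\sum_{\ell\ge1}p^\ell s^\ell\big(p(1+s^2)+20+p^{-1}(s^{-2}+1)\big)\chi_\ell-(s^{-1}+s)\chi_1\Big).$$
Thus $N(1)=\Pi_0(s)$ and $N(s^{-2})=\Pi_0(s^{-1})$. The character $\chi_\ell$ is divisible by $x^\ell$, and it occurs with powers of $p$ at most $\ell+1\le2\ell$. So the coefficient of $x^{2h}$ in $N(p)$ is a polynomial in $p$ of degree at most $4h\le n+1$.

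For $i\le n+1$, the coefficient of $p^n$ in $p^i/((1-p)(1-ps^2))$ is $(1-s^{2(n-i+1)})/(1-s^2)$. Therefore the coefficient of $p^n$ in \eqref{eq:sugra} is the right side of \eqref{eq:weyl}.
\end{proof}

For example, let $n=3$. Theorem \ref{thm:tensor} gives $h^2(X,S^2T)=h^4(X,S^2T)=210$, and the other cohomology groups of $S^2T$ vanish. This agrees with the value $\chi(S^2T)=420$ given by the Riemann--Roch theorem.

\begin{remark}
The bound in Theorem \ref{thm:char} is optimal for every even $n$. At $s=1$, the character of $H^*(X,\Och_X)$ is the elliptic genus, whose generating series is an infinite product \cite{DMVV,BL}. De Boer \cite[\S\S3--5]{dB} writes this series and \eqref{eq:sugra} in the form $N(p)/(1-p)^2$, and shows that the two numerators agree to first order at $p=1$. In both numerators, the coefficient of $x^k$ has degree at most $2k$ in $p$. So for $n=2k-2$, the discrepancy in weight $k/2=(n+2)/4$ is the difference between their coefficients of $p^{2k}x^k$.

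Put $\lambda=p^2x$. The terms of this form are $\Exp(2[2]\lambda)$ for \eqref{eq:sugra}. For the elliptic genus, by \cite[(3.7), (3.8)]{dB}, they are
$$\Exp\big(2[2](\lambda+\lambda^3+\cdots)+20(\lambda^2+\lambda^4+\cdots)\big).$$
These two series differ in every degree $k\ge2$. The weight $(n+2)/4$ is also the first in which Lemma \ref{lem:abel} fails, since curves of genus $n=2k-2$ carry pencils of degree $k$.
\end{remark}

\end{document}
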